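# A short proof of the variational formula for exponential random graph models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Diaconis [*Ann. Statist.* **41** (2013) 2428–2461] found the limiting normalizing constant of an exponential random graph model whose sufficient statistic is an arbitrary bounded continuous function of graph limits. We give a short, self-contained proof of their formula. The vertices of every finite graph can be ordered so that all the resulting adjacency matrices lie in one set that is compact for the *labeled* cut norm. Once this is known, each half of the formula comes from Jensen's inequality applied to a single identity. The proof assumes no large deviation principle, no regularity lemma and no compactness theorem for graph limits. It also gives the exponential concentration of the model near the maximizers. Like the original proof, it gives no rate of convergence for the normalizing constant.

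## 1. Introduction

Likelihood methods for network data require the normalizing constant of the model being fitted. For an exponential family on the set $\mathcal G_n$ of simple graphs with vertices $1,\dots,n$,

$$
p_n(G)=e^{n^2(T(G)-\psi_n)},\qquad 
\psi_n=\frac1{n^2}\log\sum_{G\in\mathcal G_n}e^{n^2T(G)},
\tag{1.1}
$$

this constant involves a sum of $2^{\binom n2}$ terms. The main theorem of Chatterjee and Diaconis [5] expresses the limit of $\psi_n$ as the value of a variational problem.

For an example, let $T(G)=2\beta_1E/n^2+6\beta_2\Delta/n^3$, where $G$ has $E$ edges and $\Delta$ triangles. When $\beta_2\ge0$ the variational problem is solved in [5], with the result

$$
\lim_{n\to\infty}\psi_n=\sup_{0\le u\le1}\Bigl(\beta_1u+\beta_2u^3-\tfrac12u\log u-\tfrac12(1-u)\log(1-u)\Bigr).
$$

The general theorem is deduced in [5] from the large deviation principle of Chatterjee and Varadhan [6]. That principle in turn rests on Szemerédi's regularity lemma, the compactness theorem of Lovász and Szegedy [14], and an abstract Gärtner–Ellis theorem.

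The proof given here is direct. We sort the vertices of each graph by a greedy rule, at the cost of a harmless factor $n!$. The sorted graphs, of all sizes, lie in one compact set. They can therefore be covered by finitely many balls on each of which $T$ is nearly constant. These balls come from a norm, so they are convex, and the average of the graphs in a ball lies in the same ball. The entropy of that average bounds the number of graphs in the ball, which gives the upper bound. The lower bound is the usual comparison with independent edges. The only outside results needed are two textbook facts, Hoeffding's inequality and weak compactness in $L^2$.

Section 2 fixes notation and compares the argument with earlier ones. The results are stated in Sections 3 and 4, and the proofs are collected in Section 5.

## 2. Background

### 2.1. Exponential random graphs

The statistical history of the model (1.1) is surveyed in [5]. Since that paper, Chatterjee and Dembo [4], Eldan [10] and Augeri [1] have obtained approximations to $\psi_n$ with explicit error terms. Their results cover subgraph counts and reach into the sparse regime. They require quantitative hypotheses on the gradient of the sufficient statistic. Here, as in [5], only continuity is assumed.

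### 2.2. Graph limits

Write $\mathcal W$ for the set of symmetric measurable functions $[0,1]^2\to[0,1]$, identified when they agree almost everywhere. The *cut norm* of $r\in L^2([0,1]^2)$, symmetric or not, is

$$
\|r\|_\square=\sup_{S,U\subseteq[0,1]}\Bigl|\int_{S\times U}r\Bigr|\le\|r\|_1,
$$

where $S$ and $U$ are measurable. Balls and topological terms in $\mathcal W$ refer to this norm unless another is named.

For a given $n$, call $J_i=((i-1)/n,\,i/n]$ the *cell* of vertex $i$. A graph $G\in\mathcal G_n$ is represented by the function $f^G\in\mathcal W$ that equals $1$ on $J_i\times J_j$ when $ij$ is an edge and $0$ elsewhere. We use the following remark twice:

$$
\text{if $r$ is constant on each $J_i\times J_j$, then $\|r\|_\square$ is attained with $S,U$ unions of cells.}
\tag{2.1}
$$

Indeed, $\int_{S\times U}r$ is then an affine function of each of the numbers $|S\cap J_i|,\ |U\cap J_j|\in[0,1/n]$.

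For a measure preserving bijection $\sigma$ of $[0,1]$, put $g_\sigma(x,y)=g(\sigma x,\sigma y)$, and let

$$
\delta_\square(f,g)=\inf_\sigma\|f-g_\sigma\|_\square .
$$

Identifying functions at $\delta_\square$-distance zero gives the metric space $\widetilde{\mathcal W}$ of graph limits. The class of $h$ is written $\widetilde h$, and the class of $f^G$ is written $\widetilde G$. A continuous function $T$ on $\widetilde{\mathcal W}$ lifts to a continuous function $T(h):=T(\widetilde h)$ on $\mathcal W$. The value $T(G):=T(f^G)$ does not change when the vertices of $G$ are relabeled.

The space $\mathcal W$ is not compact, and labels matter in it. Consider the complete bipartite graph on $2n$ vertices whose sides are the odd and the even numbers. The functions $f^G$ converge weakly to $1/2$ but stay at cut distance at least $1/8$ from it, so no subsequence converges. If one side is listed before the other, the sequence becomes constant. Lemma 5.1 makes a repair of this kind for all graphs at once.

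### 2.3. Large deviations for random graphs

Chatterjee and Varadhan [6] prove their upper bound in several stages. Compactness of $\widetilde{\mathcal W}$ reduces the problem to small $\delta_\square$-balls, whose preimages in $\mathcal W$ need not be convex. Szemerédi's lemma and a relabeling, chosen for a given accuracy, reduce these to cut norm balls. Those are estimated by a large deviation principle in the weak topology, and lower semicontinuity of the rate function removes the errors. A Laplace-type argument in [5] then yields the formula for $\psi_n$. It is known that the weak regularity lemma of Frieze and Kannan [11] can stand in for Szemerédi's; see [3, 8]. Related counting estimates are in Hatami, Janson and Szegedy [12].

The shortest other route that we know is that of Dupuis and Medvedev [9], who prove a formula of the same type directly, for more general reference measures. They use the variational representation and the chain rule for relative entropy, and they compare a graph with dependent edges to its array of conditional edge probabilities. They then pass to weak limits of random graph limits. Tightness comes from the compactness of $\widetilde{\mathcal W}$, which they quote.

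The simplification here comes from choosing *one relabeling that serves every accuracy*. Compactness and convexity are then available in the same space, and a single finite cover replaces all the stages of the upper bound in [6]. In comparison with [9], there are no conditional laws, no concentration estimate for dependent edges and no weak limits of probability measures. Compactness of $\widetilde{\mathcal W}$, which both routes assume, comes out as a corollary.

The separate ingredients are not new:

- The greedy step in Lemma 5.1 is the cut decomposition of Frieze and Kannan [11].
- Rearranging nested partitions into intervals is the device behind the compactness theorem in [14], and Lemma 5.1 is a labeled form of that theorem. A related relabeling result for convergent sequences is in [2].
- The factor $n!$ and the independent-edge construction for the lower bound are from [6].
- The count (5.4) is the subadditivity of entropy. Covering by convex sets is the method of Cook and Dembo [7] and of Cook, Dembo and Pham [8].

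Everything that we use from these sources is proved below.

## 3. The main result

With the convention $0\log0=0$, put

$$
I(u)=\tfrac12u\log u+\tfrac12(1-u)\log(1-u),\qquad 
I(h)=\int_{[0,1]^2}I(h(x,y))\,dx\,dy .
$$

The following is Theorem 3.1 of [5].

**Theorem 3.1** (Chatterjee and Diaconis). *Let $T:\widetilde{\mathcal W}\to\mathbb R$ be bounded and continuous, and define $\psi_n$ by (1.1). Then*

$$
\lim_{n\to\infty}\psi_n=\psi,\qquad\text{where }\ \psi:=\sup_{h\in\mathcal W}\bigl(T(h)-I(h)\bigr).
$$

In [5] the supremum is written over $\widetilde{\mathcal W}$, with $I$ evaluated at any representative of a class. This is the same number, because $I$ is constant on classes (Lemma 5.3).

The same argument locates a typical graph from the model, which is Theorem 3.2 of [5]. Let $\widetilde F^*$ be the set of classes on which $T-I$ equals $\psi$.

**Theorem 3.2** (Chatterjee and Diaconis). *The set $\widetilde F^*$ is nonempty. If $G_n$ has law $p_n$ and $\eta>0$, there are constants $C,\gamma>0$ such that, for all $n$,*

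$$
\mathbb P\bigl(\delta_\square(\widetilde G_n,\widetilde F^*)>\eta\bigr)\le Ce^{-\gamma n^2}.
$$

## 4. An application

The proof of Theorem 3.1 recovers the theorem on which the earlier proofs depend.

**Corollary 4.1** (Lovász and Szegedy [14]). *The space $\widetilde{\mathcal W}$ is compact.*

## 5. Proofs

The two textbook facts are used in the following form.

- *Weak compactness.* A closed convex subset of $L^2$ is weakly closed. If it is also bounded, every sequence in it has a weakly convergent subsequence.
- *Hoeffding's inequality* [13]. If $Y$ is a sum of $N$ independent random variables with values in $[0,b]$, then $\mathbb P(|Y-\mathbb EY|\ge\eta)\le2e^{-2\eta^2/(Nb^2)}$ for all $\eta>0$.

**Lemma 5.1.** *There is a compact set $K\subseteq\mathcal W$ such that every finite simple graph has a relabeling $G$ with $f^G\in K$.*

*Proof.* Given $G\in\mathcal G_n$, set $r_1=f^G$. Having defined $r_k$, use (2.1) to choose unions of cells $S_k,U_k$ such that $c_k:=\int_{S_k\times U_k}r_k$ satisfies $|c_k|=\|r_k\|_\square$, and put

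$$
r_{k+1}=r_k-c_k1_{S_k\times U_k}.
$$

Then

$$
\|r_{k+1}\|_2^2=\|r_k\|_2^2-2c_k^2+c_k^2|S_k||U_k|\le\|r_k\|_2^2-c_k^2,
$$

so $\sum_kc_k^2\le1$. Give each vertex the infinite binary word that records whether its cell lies in $S_1,U_1,S_2,U_2,\dots$. Relabel the vertices in the lexicographic order of these words, breaking ties arbitrarily, and permute the cells in $r_k,S_k,U_k$ accordingly. Call the relabeled graph *sorted*, and denote it again by $G$. Let $K$ be the closure in $\mathcal W$ of the set of all $f^G$ with $G$ sorted, of any size. We show that $K$ is totally bounded and complete.

Fix $m\ge1$ and a sorted graph $G$. Some $k\le m$ has $|c_k|\le m^{-1/2}$, that is,

$$
\Bigl\|f^G-\sum_{j<k}c_j1_{S_j\times U_j}\Bigr\|_\square\le m^{-1/2}.
\tag{5.1}
$$

Vertices whose words share their first $2m$ letters are consecutive. Hence each set $S_j$ or $U_j$ in (5.1) is a union of at most $4^m$ intervals. The sum is thus specified by coefficients in $[-1,1]$ and endpoints in $[0,1]$, whose number is bounded in terms of $m$ alone. Rounding these to a fine enough finite grid, depending only on $m$, changes the sum by at most $m^{-1/2}$ in $L^1$. So one finite set of functions comes within cut distance $2m^{-1/2}$ of every sorted graph. As $m$ is arbitrary, $K$ is totally bounded.

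Now let $(f_j)$ be a Cauchy sequence in $K$. Since $\mathcal W$ is bounded, closed and convex in $L^2$, a subsequence converges weakly to some $f\in\mathcal W$. Taking the limit along this subsequence gives, for all $S$ and $U$,

$$
\Bigl|\int_{S\times U}(f_j-f)\Bigr|\le\sup_{l\ge j}\|f_j-f_l\|_\square .
$$

Therefore $\|f_j-f\|_\square\to0$, and $f\in K$ because $K$ is closed. $\square$

For $h\in\mathcal W$ with a constant value $h_{ij}$ on each square $J_i\times J_j$, let $q_h$ be the law on $\mathcal G_n$ under which the edges $ij$, $i<j$, are present independently with probabilities $h_{ij}$.

**Lemma 5.2.** *Let $G$ be a random element of $\mathcal G_n$ with any law, and let $h=\mathbb Ef^G$. Then*

$$
\mathbb E\log q_h(G)=n^2I(h).
\tag{5.2}
$$

*Proof.* The pair $i<j$ contributes $\log h_{ij}$ to $\log q_h(G)$ with probability $h_{ij}$, and contributes $\log(1-h_{ij})$ otherwise. Its expected contribution is $2I(h_{ij})$. Sum over pairs, noting that $I(h_{ii})=I(0)=0$. $\square$

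*Proof of Theorem 3.1.* **Upper bound.** Fix $\varepsilon>0$. Since $K$ is compact and $T$ is continuous, $K$ is covered by open balls $B_1,\dots,B_M$ of $\mathcal W$ on each of which $T$ varies by at most $\varepsilon$. The cover does not depend on $n$. Let $\mathcal A_l=\{G\in\mathcal G_n:f^G\in B_l\}$. Every isomorphism class in $\mathcal G_n$ has at most $n!$ members, and by Lemma 5.1 it meets some $\mathcal A_l$. Thus

$$
e^{n^2\psi_n}\le n!\sum_{l=1}^M\sum_{G\in\mathcal A_l}e^{n^2T(G)}.
\tag{5.3}
$$

If $\mathcal A_l$ is nonempty, let $G$ be uniform on it and put $h=\mathbb Ef^G$. Then $h\in B_l$, because $B_l$ is convex. By (5.2), Jensen's inequality and the fact that $q_h$ has total mass one,

$$
e^{n^2I(h)}\le\mathbb E\,q_h(G)\le\frac1{|\mathcal A_l|}.
\tag{5.4}
$$

The inner sum in (5.3) is therefore at most $e^{n^2(T(h)+\varepsilon-I(h))}\le e^{n^2(\psi+\varepsilon)}$. Hence

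$$
\psi_n\le\psi+\varepsilon+\frac{\log(n!\,M)}{n^2}.
$$

Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\limsup\psi_n\le\psi$.

**Lower bound.** Fix $h\in\mathcal W$. Let $h_n$ equal the average of $h$ on each square $J_i\times J_j$ with $i\ne j$, and $0$ on the diagonal squares. Let $G$ have law $q_{h_n}$, so that $\mathbb Ef^G=h_n$. By Jensen's inequality and (5.2),

$$
\psi_n\ge\frac1{n^2}\log\mathbb E\,\frac{e^{n^2T(G)}}{q_{h_n}(G)}\ge\mathbb E\,T(G)-I(h_n).
\tag{5.5}
$$

It suffices to show that the right side tends to $T(h)-I(h)$.

First, $h_n\to h$ in $L^1$. This is clear for continuous functions, and follows in general by density, since $h\mapsto h_n$ is a linear contraction of $L^1$. Because $I$ is bounded and uniformly continuous on $[0,1]$, we get $I(h_n)\to I(h)$.

Next, if $S$ and $U$ are unions of cells, then $\int_{S\times U}f^G$ is a sum of $\binom n2$ independent terms in $[0,2/n^2]$, and its mean is $\int_{S\times U}h_n$. There are $4^n$ such pairs $S,U$. By (2.1) and Hoeffding's inequality, for every $\eta>0$,

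$$
\mathbb P\bigl(\|f^G-h_n\|_\square\ge\eta\bigr)\le2\cdot4^ne^{-\eta^2n^2}\longrightarrow0 .
$$

So $\|f^G-h\|_\square\to0$ in probability. As $T$ is bounded and continuous, $\mathbb E\,T(G)\to T(h)$. Thus $\liminf\psi_n\ge T(h)-I(h)$ for every $h\in\mathcal W$. $\square$

Theorem 3.1 is now proved. For Theorem 3.2 we add a standard property of $I$, noted in [6].

**Lemma 5.3.** *The function $I$ is lower semicontinuous on $\mathcal W$ and constant on each class $\widetilde h$.*

*Proof.* On $\mathcal W$ the function $I$ is convex and $L^2$-continuous, so its sublevel sets are weakly closed. Convergence in cut norm within $\mathcal W$ implies weak convergence, since indicators of rectangles span a dense subspace of $L^2$. This proves the first claim. If $\delta_\square(f,g)=0$, then $f$ is a cut norm limit of functions $g_\sigma$, each with $I(g_\sigma)=I(g)$. Hence $I(f)\le I(g)$, and equality follows by symmetry. $\square$

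*Proof of Theorem 3.2.* Let $A\subseteq\mathcal W$ be a closed union of classes on which $T-I<\psi$ at every point. By Lemma 5.3, each point of $K\cap A$ is the center of an open ball $B$ with $\sup_BT-\inf_BI<\psi$. Finitely many of these balls, say $M$, cover $K\cap A$. Choose $\gamma>0$ so that $\sup_BT-\inf_BI\le\psi-2\gamma$ for each of them.

Every graph represented in $A$ has a relabeling represented in $K\cap A$. Counting as in (5.3) and (5.4) therefore gives

$$
\mathbb P(f^{G_n}\in A)\le n!\,M\,e^{n^2(\psi-2\gamma-\psi_n)}\le Ce^{-\gamma n^2}
$$

for a suitable $C$ and all $n$, because $\psi_n\to\psi$ and $\log n!=o(n^2)$.

If $\widetilde F^*$ were empty, we could take $A=\mathcal W$ and obtain $1\le Ce^{-\gamma n^2}$ for all $n$, which is false. So $\widetilde F^*$ is nonempty, and the choice $A=\{h:\delta_\square(\widetilde h,\widetilde F^*)\ge\eta\}$ gives the stated bound. $\square$

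*Proof of Corollary 4.1.* The image of $K$ in $\widetilde{\mathcal W}$ is compact, hence closed, and it contains $\widetilde G$ for every finite graph $G$. The proof of the lower bound shows that these points are dense. The image is therefore all of $\widetilde{\mathcal W}$. $\square$

## References

[1] Augeri, F. (2020). Nonlinear large deviation bounds with applications to Wigner matrices and sparse Erdős–Rényi graphs. *Ann. Probab.* **48** 2404–2448.

[2] Borgs, C., Chayes, J. T., Lovász, L., Sós, V. T. and Vesztergombi, K. (2008). Convergent sequences of dense graphs I: Subgraph frequencies, metric properties and testing. *Adv. Math.* **219** 1801–1851.

[3] Chatterjee, S. (2017). *Large Deviations for Random Graphs.* Lecture Notes in Math. **2197**. Springer.

[4] Chatterjee, S. and Dembo, A. (2016). Nonlinear large deviations. *Adv. Math.* **299** 396–450.

[5] Chatterjee, S. and Diaconis, P. (2013). Estimating and understanding exponential random graph models. *Ann. Statist.* **41** 2428–2461.

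[6] Chatterjee, S. and Varadhan, S. R. S. (2011). The large deviation principle for the Erdős–Rényi random graph. *European J. Combin.* **32** 1000–1017.

[7] Cook, N. and Dembo, A. (2020). Large deviations of subgraph counts for sparse Erdős–Rényi graphs. *Adv. Math.* **373** 107289.

[8] Cook, N., Dembo, A. and Pham, H. T. (2021). Regularity method and large deviation principles for the Erdős–Rényi hypergraph. arXiv:2102.09100.

[9] Dupuis, P. and Medvedev, G. S. (2020). The large deviation principle for interacting dynamical systems on random graphs. arXiv:2007.13899.

[10] Eldan, R. (2018). Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. *Geom. Funct. Anal.* **28** 1548–1596.

[11] Frieze, A. and Kannan, R. (1999). Quick approximation to matrices and applications. *Combinatorica* **19** 175–220.

[12] Hatami, H., Janson, S. and Szegedy, B. (2013). Graph properties, graph limits and entropy. arXiv:1312.5626.

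[13] Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

[14] Lovász, L. and Szegedy, B. (2007). Szemerédi's lemma for the analyst. *Geom. Funct. Anal.* **17** 252–270.
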